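# Renormalization, invariant sets and α-limit sets of expanding piecewise monotone maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding asserted that the renormalizations of an expanding Lorenz map correspond bijectively to its proper completely invariant closed sets, and that these are its proper α-limit sets. Cholewa and Oprocha disproved both assertions. We prove a correct bijection for all topologically expanding piecewise monotone maps, with any number $d$ of critical points and any orientations. The closures of grand orbits lie in $2d$ chains of order type at most $\omega+1$, and every α-limit set is a union of at most $2d$ of these closures. The number of chains is optimal for every $d$. For Lorenz maps we determine all exceptions to the two assertions.

## 1. Introduction

### 1.1. Previous results

Ding [D, Theorems A and C] stated the two assertions above. Cholewa and Oprocha showed that α-limit sets of Lorenz maps need not be completely invariant [CO1], and that a renormalization need not come from a completely invariant set [CO2]. Working with maps satisfying $\inf f'>1$, they gave partial positive results and an algorithm that detects which renormalizations come from such sets. They remark that a complete description for general Lorenz maps "may be a challenging problem" [CO2, §1].

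Cui and Ding [CD] treated α-limit sets of unimodal maps without homtervals. Ding and Sun [DS1] treated a class of maps with one topological attractor. They note that with more than one attractor even a topological characterization of α-limit sets is unclear.

We use several known ideas, but prove everything we need.

- Renormalizing on the central gap of an invariant set is the idea of [D]; see also [B].
- Renormalization intervals with periodic endpoints appear in [MM].
- Trivial renormalizations and the successive factorization of kneading invariants are studied in [GS]; see also [DS2].
- Iterating an interval and cutting it at critical points underlies Hofbauer's Markov diagram [H].

### 1.2. Arbitrary piecewise monotone maps

Let $I=(0,1)$, and let $C\subset I$ have $d\ge1$ points. Let $f:I\setminus C\to I$ be continuous and strictly monotone on each component of its domain. Points of $C$ may be jumps or turning points. We leave $f$ undefined on $C$, so an orbit stops when it reaches $C$, and $f(A)$ means $f(A\setminus C)$. As in [D], $f$ is **expanding** if $\bigcup_{n\ge0}f^{-n}(C)$ is dense. No smoothness is assumed.

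Call $E\subset I$ **saturated** if it is closed in $I$ and
$$x\in E\iff f(x)\in E\qquad(x\in I\setminus C).$$
It is **proper** if $\emptyset\ne E\ne I$. Two points are **equivalent** if their orbits meet. The classes are the grand orbits, and $[x]$ denotes the closure in $I$ of the class of $x$. Put
$$\alpha(x)=\bigcap_{n\ge0}\overline{\bigcup_{k\ge n}f^{-k}(x)}\qquad\text{(closures in }I).$$

To allow one-sided values, let $\bar f\subset[0,1]^2$ be the closure of the graph of $f$. Define $\bar\alpha(x)$ by the same formula, using the relation $\bar f$ and closures in $[0,1]$. A set $X\subset[0,1]$ is **completely invariant** if $x\in X\iff y\in X$ for all $(x,y)\in\bar f$. For Lorenz maps this is the convention that the critical point has the two images $0$ and $1$.

A **restrictive set** is a union $J$ of finitely many disjoint open intervals (possibly none), each meeting $C$, such that:

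- **(R1)** each component of $J\setminus C$ is mapped into $J$ by some iterate $f^n$, $n\ge1$, defined on all of it;
- **(R2)** the orbit of a point of $\partial J\cap I$ never meets $J$.

The first return time to $J$ is constant on each component of $J\setminus C$ (see §3). So the first return map is again piecewise monotone, with critical set $C\cap J$. It is the renormalization of $f$ on $J$.

**Theorem 1.** *Let $f$ be expanding, with $d$ critical points.*

**(a)** *For saturated $E$, let $J(E)$ be the union of the components of $I\setminus E$ that meet $C$. Then $E\mapsto J(E)$ is a bijection from saturated sets to restrictive sets. Its inverse is $J\mapsto I\setminus\bigcup_{n\ge0}f^{-n}(J)$.*

**(b)** *The family $\{[x]:x\in I\}$ is a union of $2d$ chains under inclusion, each well ordered of type at most $\omega+1$. Each member is $[c]$ with $c\in C$, or $\alpha(p)$ with $p$ periodic. Every saturated set is a union of at most $2d$ members. This applies to every $\alpha(x)$, every $\bar\alpha(x)\cap I$, and $X\cap I$ for every completely invariant closed $X$.*

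**(c)** *There are only countably many saturated sets, and every infinite sequence of them has an infinite nondecreasing subsequence. In particular, α-limit sets admit no infinite antichain and no infinite strictly decreasing sequence.*

**(d)** *For periodic $p$, the set $\{x\in I:\alpha(p)\subset\alpha(x)\}$ is a finite union of open intervals.*

**(e)** *For each $d\ge1$ there is such a map, piecewise linear, with $2d$ pairwise incomparable sets $\alpha(p)$, $p$ periodic. Neither bound $2d$ in* (b) *can be lowered.*

Part (a) is elementary. The main new statement is (b), with its sharpness (e). It needs no assumption on the number of attractors.

### 1.3. Lorenz maps

A **Lorenz map** has $C=\{c\}$, increasing branches, $f(c-)=1$ and $f(c+)=0$. We also use this term on other open intervals. Values at endpoints are one-sided limits.

A **renormalization** of $f$ is a pair $g=(f^\ell,f^r)$, with $\ell,r\ge1$, such that:

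- $u=f^r(c+)<c<v=f^\ell(c-)$;
- $f^\ell$ is defined on $(u,c)$ and $f^r$ is defined on $(c,v)$;
- both map into $H=(u,v)$.

Thus, as in kneading theory, neither half is cut at $c$ before it returns. The map $g$ is a Lorenz map on $H$, and it is expanding if $f$ is. We count $f$ as a renormalization of itself. Ding requires in addition that $\ell,r\ge2$ and $H\ne I$.

The **words** $w_-\in\{0,1\}^\ell$ and $w_+\in\{0,1\}^r$ of $g$ are the itineraries of $(u,c)$ and $(c,v)$, where $0$ means left of $c$. The **survivor set** $S(g)$ consists of the points of $I$ whose orbits miss $H$. It is saturated, because every point of $H\setminus\{c\}$ returns to $H$.

If $g(u)\ge c$, then $(g^2,g)$ is a further renormalization. If $g(v)\le c$, then so is $(g,g^2)$. We call these two operations **Euclid steps**. They are the trivial renormalizations of [GS], including the special ones.

For a proper saturated set $E$, let $R_E$ be the renormalization given by first return to $J(E)$ (Lemma 5). This is Ding's $R_Ef$.

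**Theorem 2.** *Let $f$ be an expanding Lorenz map. Its saturated sets other than $I$ form a finite or infinite sequence $\emptyset=E_0\subsetneq E_1\subsetneq\cdots$. Let $m\le\infty$ be the number of nonempty terms. Put $g_0=f$ and $g_i=R_{E_i}$, with intervals $H_i=(u_i,v_i)$.*

**(a)** *The renormalizations with survivor set $E_i$ are exactly $g_i$ and its successive Euclid steps. If $g_i$ is injective, there are infinitely many. Otherwise $g_i$ has a unique periodic orbit of least period $\kappa$ in $H_i$. If $s$ of its points lie to the right of $c$, and $s/\kappa$ has continued fraction $[0;a_1,\dots,a_t]$, then there are exactly $a_1+\dots+a_t-1$.*

**(b)** *A renormalization $g\ne f$ is one of the $g_i$ if and only if neither of its words is a suffix of the other. If $g$ is not injective, this holds if and only if $g$ is the first return map of $f$ to its interval.*

**(c)** *For $i\ge1$, the set $E_i$ is completely invariant if and only if $g_i$ fixes neither endpoint of $H_i$. This can fail only for $i=m<\infty$. The map $E\mapsto R_E$ is a bijection between*

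- *the completely invariant closed sets other than $\emptyset$ and $[0,1]$, and*
- *the renormalizations $g\neq f$ that fix no endpoint and in which neither word is a suffix of the other.*

**(d)** *Ding's Theorem A holds for $f$ if and only if the successive Euclid steps starting from $f$ are all of one kind, and $u_i<g_i(u_i)<c<g_i(v_i)<v_i$ for every $i\ge1$.*

Parts (b) and (c) answer the question addressed by the algorithm of [CO2] in closed form and without a derivative hypothesis. For example, $x\mapsto\beta x+1-1/\beta \pmod 1$, with $\beta>1$ and $\beta^4=\beta+1$, has a renormalization with words $0100$ and $100$ [CO2, §3]. The second word is a suffix of the first, so this renormalization comes from no saturated set.

**Theorem 3.** *With the same notation, let $A_i$ be the closure of $\bigcup_{n\ge0}f^n(H_i)$ in $[0,1]$. Then*
$$\bar\alpha(x)=E_i\quad(x\in A_{i-1}\setminus A_i),\qquad \bar\alpha(x)=[0,1]\quad\Big(x\in\bigcap_iA_i\Big).$$
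*The set $A_{i-1}\setminus A_i$ is empty precisely in the following case:*

**(X)** *$i=m$, the map $g_m$ fixes both endpoints, and $g_m=(h^2,h^2)$, where $h$ is the last renormalization with survivor set $E_{m-1}$.*

*Consequently at most one set $\bar\alpha(x)$ fails to be completely invariant, namely $E_m$. Such a set exists if and only if $1\le m<\infty$, the map $g_m$ fixes an endpoint, and* (X) *does not hold.*

The displayed formula has the form proposed in [D, DS1]. What is new is the correct list of sets to which it applies and the determination of all exceptions.

## 2. Preliminaries

From now on $f$ is expanding. The domain of $f^n$ has finitely many components, and $f^n$ is continuous and strictly monotone on each. There is no nondegenerate interval on which all iterates are defined. This gives four facts.

**(F1)** No nondegenerate interval is mapped into itself by an iterate $f^n$, $n\ge1$, defined on it.

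**(F2)** Let $f^n$, $n\ge 1$, be defined and increasing on $(s,t)$. If $f^n(s+)\ge s$, then $f^n(x)>x$ on $(s,t)$ and $f^n(t-)>t$. If $f^n(t-)\le t$, then $f^n(x)<x$ on $(s,t)$ and $f^n(s+)<s$. Otherwise a subinterval would violate (F1).

**(F3)** Each $f^n$, $n\ge1$, has finitely many fixed points. By (F1), each component of its domain contains at most one.

**(F4)** For an open interval $K$ there is a least $N(K)\ge0$ such that $f^{N(K)}(K)$ meets $C$. This iterate is defined on all of $K$. For each $\varepsilon>0$ there is $M(\varepsilon)$ with $N(K)\le M(\varepsilon)$ whenever $|K|\ge\varepsilon$. Indeed, $\bigcup_{n\le M}f^{-n}(C)$ meets all such intervals once $M$ is large.

**Lemma 4.** *The sets $[x]$, $\alpha(x)$ and $\bar\alpha(x)\cap I$ are saturated. The set $[x]$ is the smallest saturated set containing $x$. If $p$ is periodic, then $[p]=\alpha(p)$.*

*Proof.* Let $y\in I\setminus C$. Then $f$ maps each small neighbourhood $V$ of $y$ homeomorphically onto a neighbourhood of $f(y)$. The set $V$ meets a given grand orbit if and only if $f(V)$ does. It meets $f^{-k-1}(x)$ if and only if $f(V)$ meets $f^{-k}(x)$, and likewise for $\bar f$. This proves saturation.

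A saturated set is a union of grand orbits, which gives minimality. Finally, $p\in\alpha(p)\subset[p]$ for periodic $p$. ∎

## 3. Proof of Theorem 1

### Part (a)

Let $E$ be saturated, $U=I\setminus E$ and $J=J(E)$. If $K\subset U$ is an open interval, then $f^{N(K)}(K)$ is an interval in $U$ that meets $C$. Hence it lies in $J$.

Applied to the components of $U$, this gives $U=\bigcup_{n\ge0}f^{-n}(J)$. Applied to the components of $J\setminus C$, it gives (R1). Condition (R2) holds because $\partial J\cap I\subset E$.

Conversely, let $J$ be restrictive, and put $U=\bigcup_{n\ge0}f^{-n}(J)$. This set is open. By (R1), $x\in U\iff f(x)\in U$ for $x\notin C$. So $I\setminus U$ is saturated. By (R2), the components of $J$ are components of $U$. Also $U\cap C=J\cap C$, since orbits stop on $C$. Therefore $J(I\setminus U)=J$.

An interval in $U$ either lies in $J$ or misses $J$. This proves the assertion about return times in §1.2.

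### Part (b)

Let $E$ be saturated and $J=J(E)$. A **spoke** of $E$ is a component $K$ of $J\setminus C$ with one endpoint $e\in E$, its **root**, and the other endpoint $c\in C\cap J$. Its **type** consists of $c$ and the side of $c$ on which $K$ lies. There are $2d$ types, and $E$ has at most one spoke of each type. Every point of $\partial J\cap I$ is the root of a spoke.

**Step 1: successors.** Let $K$ be a spoke whose root $e$ has an orbit missing $C$. Put $n=N(K)\ge1$. Then $f^n$ is a homeomorphism on $K\cup\{e\}$. The interval $f^n(K)$ lies in $J$, meets $C$, and has the endpoint $e'=f^n(e)\in E$.

Let $c'$ be the point of $C\cap f^n(K)$ nearest to $e'$. The open interval $K'$ between $e'$ and $c'$ is a spoke, which we call the successor of $K$. The inverse of $f^n|_{K\cup\{e\}}$ maps $\overline{K'}$ into $K\cup\{e\}$ and sends $e'$ to $e$.

**Step 2: anchors.** Taking successors repeatedly leads to a cycle of spokes
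$$K_0\to K_1\to\dots\to K_s=K_0,\qquad 1\le s\le2d.$$
Number it so that $K_0$ is a shortest spoke of the cycle. Let $p$ be the root of $K_0$, $c$ its other endpoint and $\tau$ its type. We call $p$ an **anchor of type $\tau$**. It lies on the orbit of $e$, so $[e]=[p]$. Moreover
$$f^n(p)=p,\qquad n=\sum_{j<s}N(K_j)\le 2d\,M(\varepsilon)\quad\text{whenever }|p-c|\ge\varepsilon.\tag{1}$$

Let $P_\tau$ be the set of all anchors of type $\tau$, arising from all saturated sets. By (1) and (F3), for each $\varepsilon>0$ only finitely many points of $P_\tau$ are at distance at least $\varepsilon$ from $c$. So $P_\tau$ can be listed as a sequence $p_1,p_2,\dots$ (possibly finite or empty) moving monotonically toward $c$.

**Step 3: anchors of one type are comparable.** Compose the inverse branches around the cycle of Step 2. This gives a continuous injection $h:\overline{K_0}\to K_0\cup\{p\}$ with $h(p)=p$ and $f^n\circ h=\mathrm{id}$.

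The sets $h^k(\overline{K_0})$ are nested compact intervals containing $p$. Every iterate of $f$ is defined on their intersection, so the intersection is $\{p\}$. Hence $h^k(y)\to p$ for every $y\in\overline{K_0}$. Each $h^k(y)$ is equivalent to $y$, so
$$[p]\subset[y]\quad\text{for all $y$ in the closed interval between $p$ and $c$.}$$
Thus
$$[p_1]\subset[p_2]\subset\cdots\subset[c].$$
These sets form a chain $\mathcal C_\tau$ of order type at most $\omega+1$.

**Step 4: the chains generate every saturated set.** Put
$$E^*=\bigcup_{c\in C\cap E}[c]\ \cup\bigcup_{e\in\partial J\cap I}[e].$$
This finite union is saturated and contained in $E$. It contains every critical point outside $J$ and every point of $\partial J\cap I$. Hence $J(E^*)=J$, and $E^*=E$ by (a).

Each $[e]$ in the union equals some $[c]$ if the orbit of $e$ reaches $C$. Otherwise it equals $[p]$ for an anchor $p$. Keeping only the largest term from each chain, we write $E$ as a union with at most one term from each $\mathcal C_\tau$.

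Apply this to $E=[x]$. One of the terms contains $x$, and therefore equals $[x]$. So every $[x]$ belongs to one of the chains. The remaining assertions follow from Lemma 4 and the definition of complete invariance.

### Part (c)

Add $\emptyset$ at the bottom of each $\mathcal C_\tau$. Every saturated set is then represented by an element of a product of $2d$ countable well-ordered sets. Every infinite sequence in a well-ordered set has an infinite nondecreasing subsequence. Apply this to each coordinate in turn.

### Part (d)

Let $n$ be twice the period of $p$, and let $V\ni p$ be an open interval on which $f^n$ is defined. Then $f^n$ is increasing on $V$. By (F2), its inverse maps $V$ into $V$, and the iterates of this inverse converge pointwise to $p$. Hence
$$\alpha(p)\subset\alpha(x)\iff p\in\alpha(x)\iff x\in W:=\bigcup_{k\ge0}f^k(V).$$

The set $W$ is open and $f(W)\subset W$. Draw an arrow $A\to B$ between components of $W$ when $f(A)$ meets $B$. Every component is reachable from the one containing $V$.

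At most $d$ components meet $C$, and each of these has finitely many outgoing arrows. Every other component has exactly one outgoing arrow. By (F4), following arrows from it leads in finitely many steps to a component meeting $C$. So only finitely many components are reachable.

### Part (e)

On $(-1,1)$ define
$$G(t)=\operatorname{sign}(t)-\tfrac43t\qquad(t\ne0).$$
This map is expanding. Its branch images are $(-1,\frac13)$ and $(-\frac13,1)$, and its fixed points are $\pm\frac37$. Each fixed point is its own only preimage. This settles $d=1$.

For $d\ge2$ we insert a copy of $G$ at each critical point. Put $b=d+1$, and work on $(0,b)$ with $C=\{1,\dots,d\}$. Start from the map $B(x)=b(j+1-x)$ on $(j,j+1)$, $0\le j\le d$. For $j\in C$ put
$$y_j^-=\frac j{b^2},\qquad z_j^-=b-\frac jb,\qquad y_j^+=b-\frac{b-j}{b^2},\qquad z_j^+=1-\frac jb.$$
These $4d$ points are distinct and lie at distance at least $1/b$ from $C$. They satisfy $B(y_j^\pm)=z_j^\pm$ and $B(z_j^\pm)=j$.

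Let $\delta=1/(2b)$. Replace $B$ on $[j-\delta,j)$ and $(j,j+\delta]$ by affine maps with unchanged values at $j\pm\delta$ and with limits $y_j^\pm$ at $j\pm$. Call the result $B_0$. The new slopes are less than $-(b-2)$, so every slope of $B_0$ is less than $-1$.

Let $\mu=(4/3)^{1/3}$. For small $\varepsilon>0$ define
$$\begin{aligned}
f(j+t)&=y_j^\pm-\mu t&&(0<\pm t\le\varepsilon),\\
f(y_j^\pm+t)&=z_j^\pm-\mu t&&(|t|\le2\varepsilon),\\
f(z_j^\pm+t)&=j\pm\varepsilon-\mu t&&(|t|\le2\varepsilon).
\end{aligned}$$
Let $f$ agree with $B_0$ at the points $j\pm\delta$ and in its limits at $0$ and $b$. Interpolate affinely on the remaining intervals. As $\varepsilon\to0$, the interpolating slopes tend to slopes of $B_0$. So for small $\varepsilon$ all slopes of $f$ are less than $-1$, and $f$ is expanding.

The first return map to $J=\bigcup_{j\in C}(j-\varepsilon,j+\varepsilon)$ is $f^3$, and
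$$f^3(j+\varepsilon t)=j+\varepsilon G(t)\qquad(0<|t|<1).$$
Hence each of the $2d$ periodic points $p=j\pm\frac37\varepsilon$ satisfies $\alpha(p)\cap J=\{p\}$. These $2d$ sets $\alpha(p)$ are pairwise incomparable.

A set $[x]$ contained in their union lies in one of them, so it contains at most one of the $2d$ points. The union therefore needs $2d$ terms. ∎

## 4. Two lemmas on Lorenz maps

Let $f$ be an expanding Lorenz map. By (F2), $f(x)>x$ on $(0,c)$ and $f(x)<x$ on $(c,1)$. Since also $f(c-)=1$ and $f(c+)=0$, every orbit that avoids $c$ visits both sides of $c$.

We have $f(0)\le f(1)$. Otherwise $f$ would be injective and the interval $(f(1),f(0))$ would have no preimages. That interval could then contain at most one point whose orbit reaches $c$, contrary to expansion. So $f$ is injective exactly when $f(0)=f(1)$.

The case $f(0)=f(1)=c$ is excluded by (F1). Hence exactly one of the following holds:

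- **(L)** $f(0)\ge c$, and then $f(1)>c$;
- **(R)** $f(1)\le c$, and then $f(0)<c$;
- **(P)** $f(0)<c<f(1)$.

**Lemma 5.** *Let $E$ be a proper saturated set. Then $J=J(E)$ is an interval $(p,q)\ni c$ with $p,q\in E$. The first return map $F$ to $J$ is $f^\ell$ on $(p,c)$ and $f^r$ on $(c,q)$, where $\ell=N((p,c))\ge2$ and $r=N((c,q))\ge2$. We have $f^\ell(p)=p$ and $f^r(q)=q$. The pair $R_E=(f^\ell,f^r)$ is a renormalization with interval $H=(u,v)\subset J$, and it is the first return map to $H$. Moreover:*

1. *$S(R_E)=E$.*
2. *Every renormalization whose interval misses $E$ is a renormalization of $R_E$.*
3. *Neither word of $R_E$ is a suffix of the other.*
4. *$f$ fixes neither $0$ nor $1$. Also $f(0)\in E\iff u=p\iff R_E(u)=u$, and symmetrically for $f(1)$, $v$ and $q$.*

*Proof.* Since $[c]=I$, we have $c\notin E$. Orbits in $E$ visit both sides of $c$, so $p,q\in E$.

Let $n\ge1$ be least such that $f^n((p,c))$ meets $J$. Then $n\le N((p,c))$. This image is an interval missing $E$, so it lies in $J$. Its left endpoint $f^n(p)$ belongs to $E$, so $f^n(p)=p$. In particular $n\ge2$.

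By (F2), $f^n(x)>x$ on $(p,c)$ and $f^n(c-)>c$. Thus $n=\ell$ and $c<v\le q$. Symmetrically, $F(x)<x$ on $(c,q)$ and $p\le u<c$. It follows that $F(H)\subset H$. This proves the opening assertions.

(1) The $F$-orbit of a point of $(p,u]$ increases until it enters $H$, because $F$ has no fixed point in $(p,u]$ and $F<v$ there. The same holds symmetrically on $[v,q)$. So an orbit meets $H$ if and only if it meets $J$. Now apply Theorem 1(a).

(2) Let $g=(f^{\ell'},f^{r'})$ have an interval $(u',v')$ missing $E$. This interval lies in $J$. Each $f^j((u',c))$, $j\le\ell'$, is an interval missing $E$, so it lies in $J$ or misses $J$. The last one lies in $J$. Hence $g$ is a single iterate of $F$ on $(u',c)$, and likewise on $(c,v')$. Points near $c$ stay in $H$ under $F$, so $u\le u'$ and $v'\le v$.

(3) Suppose $w_+$ is a suffix of $w_-$. Their first letters differ, so $\ell>r$. Both branches of $F$ take the value $c$. Choose $x<c<y$ in $J$ with $F(x)=F(y)$. The points $f^{\ell-r}(x)$ and $y$ follow the same $r$ branches of $f$ to the same image. Hence $f^{\ell-r}(x)=y\in J$, contrary to the first return property. The other case is symmetric.

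(4) If $f(0)=0$, then $u=f^r(c+)=0<p$, which is impossible. So $f(0)=f^2(c+)\in I$.

For $2\le j<r$, the point $f^j(c+)$ is an endpoint of an interval missing $J$, so it is not $c$. Hence $f^{r-2}$ is defined at $f(0)$ and maps it to $u$. Therefore $f(0)\in E\iff u\in E\iff u=p$. The last equivalence in (4) follows from $F(x)>x$ on $(p,c)$. ∎

**Lemma 6.** *If $f$ has a renormalization other than itself, then it has one, $Tf\ne f$, of which every renormalization $g\ne f$ is a renormalization.*

*In cases* (L) *and* (R), *$Tf$ exists, is the Euclid step, and satisfies $S(Tf)=\emptyset$.*

*In case* (P), *$f$ has a unique orbit $\{P_-<P_+\}$ of period two. Then $Tf$ exists if and only if $[P_-]\ne I$, and in that case $Tf=R_{[P_-]}$.*

*Proof.* **Case (L).** Here $f((0,c))\subset(c,1)$ and $f((c,1))=(0,f(1))\ni c$. So $(f^2,f)$ is a renormalization with interval $(0,f(1))$, words $01$ and $1$, and empty survivor set.

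Let $g=(f^\ell,f^r)\ne f$ have interval $(u,v)$. In its words, every nonfinal $0$ is followed by $1$. The word $w_+$ ends in $1$, because $g((c,v))$ contains points left of $c$. We claim that $w_-$ also ends in $1$. Suppose it ends in $0$.

If $r=1$, then $u=0$ and $\ell\ge2$. So $f^{\ell-1}$ maps $(0,c)$ into itself, contrary to (F1).

If $r\ge2$, then
$$f^\ell((u,c))\subset(f(0),v)\subset(c,v).$$
Since $f^r$ is defined on $(c,v)$, the set $f^{r-2}((f(0),v))$ is an interval missing $c$. Its left endpoint is $f^r(c+)=u$, so it lies in $(u,c)$. Thus $f^{\ell+r-2}$ maps $(u,c)$ into itself, again contrary to (F1).

This proves the claim. Both words are therefore concatenations of $01$ and $1$, and $v\le f(1)$. So $g$ is a renormalization of $(f^2,f)$.

**Case (R)** is symmetric.

**Case (P).** Let $z_-<c<z_+$ be the preimages of $c$. The map $f^2$ takes $(z_-,c)$ increasingly onto $(0,f(1))\supset[z_-,c]$. So it has a fixed point $P_-$ there, unique by (F1). Similarly it has a unique fixed point $P_+\in(c,z_+)$. Any orbit of period two meets both intervals, so $\{P_-,P_+\}$ is the only such orbit.

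Let $g=(f^\ell,f^r)\ne f$ have interval $(u,v)$. If $\ell=1$, then $v=1$, so $z_+\in(c,v)$ and $r=1$. By this and symmetry, $\ell,r\ge2$. In particular $u\ge z_-$.

Suppose $u<P_-$. Then $c\in f^2((u,c))$, so $\ell=2$. But (F2) on $(u,P_-)$ gives $f^2(u+)<u$, a contradiction. Hence $u\ge P_-$, and symmetrically $v\le P_+$.

Thus $[P_-]\subset S(g)\ne I$. Lemma 5 completes the proof. ∎

## 5. Proof of Theorem 2

### The sequence of all renormalizations

Put $f_0=f$ and $f_{k+1}=Tf_k$ for as long as this is defined. Let $I_k$ be the interval of $f_k$. Each $f_k$ is a renormalization of $f$, and the sum of its two exponents increases strictly with $k$.

Every renormalization $g$ is some $f_k$. Indeed, if $g\ne f$, then $g$ is a renormalization of $Tf$, and its exponents relative to $Tf$ have a smaller sum. Induction on this sum applies.

**Lemma 7.** *Two points of $I_k$ are $f$-equivalent if and only if they are $f_k$-equivalent.*

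*Proof.* By induction it suffices to treat $k=1$, and only the forward implication needs proof.

First let $x$ and $y=f^n(x)$ both lie in $I_1$. In case (P), $f_1$ is a first return map, so $y$ is on the $f_1$-orbit of $x$. In case (L), either $y$ is on that orbit, or $y=f(x')$ for some $x'<c$ on it. In the latter event $y>c$ and $f_1(y)=f^2(x')=f_1(x')$. Case (R) is symmetric. So $x$ and $y$ are $f_1$-equivalent.

Now suppose the orbits of $x,y\in I_1$ meet. A common point lies outside the saturated set $S(f_1)$, so its orbit contains a point $z\in I_1$. By the previous paragraph, both $x$ and $y$ are $f_1$-equivalent to $z$. ∎

Put $S_k=S(f_k)$. Let $D_k\subset I_k$ be the survivor set of $f_{k+1}$ regarded as a renormalization of $f_k$. Then
$$S_{k+1}\cap I_k=D_k.\tag{2}$$
The inclusion $\subset$ is clear. Conversely, suppose the $f$-orbit of $x\in I_k$ meets $I_{k+1}$. By Lemma 7, $x$ is $f_k$-equivalent to a point of $I_{k+1}$. Since $D_k$ is saturated for $f_k$, we get $x\notin D_k$.

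We have $\emptyset=S_0\subset S_1\subset\cdots$. Since $S_{k+1}$ is forward invariant, it equals $S_k$ exactly when it misses $I_k$. By (2) and Lemma 6,
$$S_{k+1}=S_k\iff f_{k+1}\text{ is a Euclid step of }f_k.\tag{3}$$

Let $E$ be a proper saturated set. Then $R_E=f_j$ for some $j$, and $E=S_j$ by Lemma 5(1). If also $E=S_k$, then $f_k$ is a renormalization of $f_j$ by Lemma 5(2), so $k\ge j$.

Hence the saturated sets other than $I$ are the distinct terms of $(S_k)$, and $g_i$ is the first $f_k$ with $S_k=E_i$. With (3), this proves the opening assertion of the theorem and the first sentence of (a).

### The count in (a)

For a Lorenz map $h$ on $(u,v)$, call $(h(u),h(v))$ its overlap. If $Th$ is a Euclid step, its endpoint values are $h(h(u)+)$ and $h(h(v)-)$. So $Th$ is injective if $h$ is. Otherwise $h$ maps its overlap homeomorphically onto the overlap of $Th$.

An injective map is never in case (P), so its Euclid steps continue forever. If $g_i$ is not injective, infinitely many Euclid steps would make every iterate defined on its overlap. So the steps end at a map $h$ in case (P).

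Give each periodic orbit the pair $(\lambda,\rho)$ counting its points to the left and right of $c$. Both entries are positive. A step of kind (L) induces a bijection on periodic orbits by deleting the images of the left points. It changes the pair to $(\lambda,\rho-\lambda)$. A step of kind (R) changes it to $(\lambda-\rho,\rho)$.

The $g_i$-period of an orbit is therefore a fixed linear form, with positive coefficients, in its pair for $h$. Exactly one orbit of $h$ has the pair $(1,1)$. It corresponds to the unique $g_i$-orbit of least period.

On this orbit the steps perform the subtractive Euclidean algorithm from $(\kappa-s,s)$ to $(1,1)$. That takes $a_1+\dots+a_t-2$ steps. Counting $g_i$ itself gives the formula.

### Part (b)

By Lemma 5, each $g_i$ with $i\ge1$ is a first return map, and neither of its words is a suffix of the other.

Any other $g\ne f$ arises from a Euclid step. Its words have the form $(w_-w_+,w_+)$ or $(w_-,w_+w_-)$, so one is a suffix of the other. If such a $g$ is not injective, choose $x<c<y$ with $g(x)=g(y)$. The argument of Lemma 5(3) shows that one of $x,y$ is mapped to the other before the time prescribed by $g$. So $g$ is not the first return map.

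### Part (c)

Let $X\ne\emptyset,[0,1]$ be closed and completely invariant. It contains all or none of $0,c,1$. Since $[c]=I$, it contains none. Thus $X$ is a proper saturated set.

Conversely, a proper saturated set $E$ misses $f(J(E))$, which contains all points of $I$ near $0$ or $1$. So $E$ is closed in $[0,1]$. It is completely invariant if and only if $f(0),f(1)\notin E$. By Lemma 5(4), this means that $R_E$ fixes neither endpoint. Together with (b), this gives the bijection.

Suppose $g_i$ fixes an endpoint, say the right one. A Euclid step must then be of kind (L), and it preserves that fixed endpoint. By Lemma 5(4), a map with a fixed endpoint has no proper saturated set. So every later step is a Euclid step, and $i=m$.

### Part (d)

For $i\ge1$, the map $g_i$ and all its Euclid steps are renormalizations in Ding's sense. They all come from completely invariant sets exactly when $g_i$ fixes no endpoint and admits no Euclid step. These are the stated inequalities.

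It remains to consider the Euclid steps starting from $f$, none of which comes from a proper saturated set. If they are all of one kind, one exponent stays equal to $1$, and Ding's definition excludes them.

If both kinds occur, then $f$ fixes no endpoint, by the proof of (c). So the first step already shrinks the interval. Once both kinds have been used, both exponents are at least $2$, and we have a counterexample to Ding's theorem. ∎

## 6. Proof of Theorem 3

Let $Z=\{f^n(c\pm):n\ge0\}$. This set contains $c,0,1$ and is the set of points reachable from $c$ under $\bar f$. Put $O_i=\bigcup_{n\ge0}f^n(H_i)$. If $g_i=(f^\ell,f^r)$, then
$$O_i=H_i\cup\bigcup_{0<j<\ell}f^j((u_i,c))\cup\bigcup_{0<j<r}f^j((c,v_i)).$$
This is a finite union of open intervals with endpoints in $Z$. Also $Z\subset A_i$. Hence
$$A_i=O_i\cup Z,\qquad A_i\setminus O_i\text{ is finite}.\tag{4}$$

### The formula

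We prove three statements.

*If $x\in Z$, then $\bar\alpha(x)=[0,1]$.* Indeed $\bar\alpha(x)\supset\bar\alpha(c)$, and the preimages of $c$ remain dense after finitely many are removed.

For $x\notin Z$, iterated preimages under $\bar f$ and $f$ agree, and they all lie outside $Z$.

*If $x\notin A_i$, then $\bar\alpha(x)\subset E_i$.* No iterated preimage of $x$ lies in $O_i$. That set contains $H_i$ and all points of $I$ near $0$ or $1$. So $\bar\alpha(x)=\alpha(x)$ is a saturated set missing $H_i$. It is therefore contained in $S(g_i)=E_i$.

*If $x\in A_i\setminus Z$, then $\alpha(x)\not\subset E_i$.* By (4), $x$ lies on the orbit of some $y_0\in H_i\setminus Z$. Write $g=g_i$ and $H_i=(u,v)$. The branch images $(g(u),v)$ and $(u,g(v))$ cover $H_i$, except possibly for $g(u)\in Z$. So we can choose an infinite backward $g$-orbit $y_0,y_1,\dots$.

Fix $t\in H_i$ with $g(u)\le t\le g(v)$. Choose $y_{n+1}$ on the right branch when $y_n<t$, and on the left branch when $y_n>t$. If $(y_n)$ accumulates at $u$ or $v$, it then also accumulates at $c$. In every case it has a limit point in $H_i$. That point lies in $\alpha(x)\setminus E_i$.

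The only saturated sets are the $E_i$ and $I$. The three statements therefore give the formula.

### The exceptional case

Fix $i\ge1$. Let $h=f_k$ be the last renormalization with survivor set $E_{i-1}$, so that $g_i=Th$ and $h$ is in case (P). Let $\{P_-,P_+\}$ be its orbit of period two. By (2), $D=E_i\cap I_k$ is the saturated set of $h$ generated by this orbit. So $J=J(E_i)=(p,q)$ satisfies $P_-\le p$ and $q\le P_+$. By Lemma 5,
$$O_i\cap J=H_i,\qquad O_i\cap D=\emptyset.$$

Suppose $A_{i-1}=A_i$. Then $I_k\subset A_i$, so $J\setminus H_i$ and $D$ are finite by (4). Thus $H_i=J$, and $g_i$ fixes both endpoints. By Theorem 2(c), $i=m$.

If $p>P_-$, then the successive preimages of $p$ under $h^2|_{(P_-,c)}$ give infinitely many points of $D$, by (F2). So $p=P_-$, and likewise $q=P_+$. Hence $g_i=(h^2,h^2)$, and (X) holds.

Conversely, assume (X). By Lemma 5 applied to $h$, the endpoints of $H_i$ are fixed by $h^2$, so $H_i=(P_-,P_+)$. Then $H_i\cup h(H_i)=I_k\setminus\{P_-,P_+\}$. Hence $I_k\subset A_i$.

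If $f_{j+1}$ is a Euclid step of $f_j$, then $I_{j+1}\cup f_j(I_{j+1})$ contains both branch images of $f_j$, so it is dense in $I_j$. The set $A_i$ is closed and is invariant under $f$ where $f$ is defined. So $I_{j+1}\subset A_i$ implies $I_j\subset A_i$. Going back through the Euclid steps from $h$ to $g_{i-1}$ gives $H_{i-1}\subset A_i$. Therefore $A_{i-1}=A_i$.

The last assertion of Theorem 3 now follows from Theorem 2(c). ∎
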